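\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\TV}{\operatorname{\mathsf{TV}}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\err}{\mathsf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
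\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mf}{\mu^{\mathrm{f}}}
\newcommand{\mw}{\mu^{\mathrm{w}}}

\title{Bayesian inference of planted matchings in every dimension:\\
Locality without global information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two clouds of about $n$ points in $[0,1]^d$ are linked by a hidden matching that
moves each point a distance of order $n^{-1/d}$. For $d=1$, Fan, Wee and Yang
approximated the posterior marginals of this matching and identified their
limit, using a global sort of the data when the matching is exact. They left
dimensions $d\ge2$ open. We settle the problem in every dimension and at every
noise level, for both exact and partial matching. The marginals are
approximated by an algorithm that sees only a bounded number of nearby points,
and their empirical distribution converges to a limit described by Poisson
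processes. No sorting or other global input is needed, even for $d=1$. The main
step shows that in the infinite-volume exact model, revealing the matching
arbitrarily far away does not change the posterior.
\end{abstract}

\tableofcontents

\section{Introduction}

In particle tracking, record linkage and data integration, one sees two noisy
copies of a set of objects and must decide which observation corresponds to
which. If the noise is comparable to the spacing between objects, a positive
fraction of these decisions cannot be made with confidence. The useful output
is then a posterior probability for each candidate pair.

Fan, Wee and Yang \cite{FWY} introduced two Bayesian models for this situation.
Both start from independent pairs of points in $[0,1]^d$ at distance of order
$n^{-1/d}$. In \emph{exact matching} every point is observed, and in
\emph{partial matching} points are missing at random. They posed two questions.
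\begin{enumerate}
\item Can the posterior law of the partner of a typical point be computed, to
any fixed accuracy, from a bounded number of nearby observations?
\item Does the empirical distribution of these laws converge as $n\to\infty$,
and to what?
\end{enumerate}
Their theorems treat $d=1$. For exact matching, their algorithm begins by
sorting all the data, and their limit is defined through a conserved flow of the
true matching. They asked what global information could replace sorting when
$d\ge2$, and whether phase transitions create further obstructions there. We
answer Questions 1 and 2 affirmatively for all $d\ge1$.

\subsection{Summary of results}

\paragraph{Partial matching.}
Restricting the posterior to a window of radius $Mn^{-1/d}$ gives average total
variation error at most $Ce^{-c\sqrt M}$ in every dimension
(Theorem~\ref{thm:partial}). The bound in \cite[Theorem 2.4]{FWY}, for $d=1$,
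decays no faster than a power of $\log M$.

\paragraph{Exact matching.}
This is our main result. We let each point of the window be matched to the
unseen exterior, with a weight proportional to the probability that the noise
carries it there. The error of this local algorithm tends to zero as
$M\to\infty$ in every dimension (Theorem~\ref{thm:exact}). For $d=1$ the error
is at most $CM^{-1/8}$. This removes the sorting step from
\cite[Theorem 2.9]{FWY} and replaces a logarithmic rate by a polynomial one. The
negative remarks in \cite{FWY} concern local rules that force a bijection inside
the window, which ours does not. For $d\ge2$ we prove convergence but obtain no
rate in $M$.

In both models, the limit in Question 2 is the conditional law of the true
partner given the limiting point clouds. It is a function of the data alone.

\subsection{Related work}

\paragraph{Statistical inference of planted matchings.}
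Geometric matching was studied for particle tracking in \cite{Chertkov}.
Recovery thresholds and error rates appear in \cite{DCK,KNW,SO}, and the regime
$d\gg\log n$ is analyzed in \cite{WYFM}. The closest work is \cite{FWY}, from
which we take the models, the questions and the class of test functions. We know
of no earlier answer to either question for $d\ge2$.

El Alaoui and Montanari \cite{EAM} proved that local algorithms are
Bayes-optimal on amenable graphs when a fraction of the labels is revealed, for
almost every value of that fraction; see also \cite[Appendix G]{ACGP}. We use
their observation that a boundary carries little entropy. In our model,
revealing random pairs amounts to lowering the density of points. An argument of
their type therefore averages over the density and cannot exclude exceptional
values of it. Our result holds at every density, with nothing revealed.

\paragraph{Gibbs measures on matchings and permutations.}
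The partial matching posterior is a monomer--dimer measure. Absence of phase
transitions and decay of correlations for such measures are classical
\cite{HL,vdB,BGKNT}, and our treatment of that model adapts the disagreement
paths of \cite{vdB}. The exact posterior is a fully packed dimer measure, to
which these results do not apply. On the line, Biskup and Richthammer \cite{BR}
found infinitely many extremal Gibbs measures on permutations, indexed by the
flow. On lattices of dimension at least three, two independent dimer
configurations form macroscopic loops \cite{QT}; see \cite{KTW} for general
weights. We therefore need an argument that tolerates long disagreement paths.

Two ideas from this area are central below. The first is that fluctuations of
order $\sqrt{\text{volume}}$ in the disorder smooth out first-order transitions
\cite{AW,CCFS}. Lemma~\ref{lem:lower} is a Bayesian version of it. The second is
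to swap two configurations along infinite paths and contradict the Gibbs
property by reconnecting these paths. This is the chain swapping of Chandgotia,
Sheffield and Wolfram \cite{CSW}, which builds on \cite{Sheffield}, and
Lemma~\ref{lem:unique} adapts it. It leaves open the case of a single infinite
path, which we exclude in Lemmas~\ref{lem:cover} and~\ref{lem:upper}.

\section{Main results}

\subsection{Models}

\paragraph{Data model.}
Fix $d\ge1$, a probability density $\Lambda$ on $[0,1]^d$, and a probability
density $q=e^{-V}$ on $\R^d$. A latent pair has density
\[
p_n(x,y)=\cZ_n^{-1}\sqrt{\Lambda(x)\Lambda(y)}\;q\big(n^{1/d}(y-x)\big),
\qquad x,y\in[0,1]^d,
\]
with marginal $p_n(x)$. The following conditions are assumed throughout. For
$d=1$ they are weaker than those of \cite{FWY}. They allow Gaussian and Laplace
noise of any variance.

\begin{assumption}\label{ass}
The density $\Lambda$ is continuous and strictly positive. The potential $V$ is
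even, and $c|\eps|-C\le V(\eps)\le C(1+|\eps|^C)$ for some $C,c>0$ and all
$\eps\in\R^d$.
\end{assumption}

Dominated convergence gives $n\cZ_n\to1$, and $p_n(x_n)\to\Lambda(x)$ whenever
$x_n\to x\in(0,1)^d$.

A \emph{configuration} $D$ consists of a set of $X$-points and a set of
$Y$-points. A \emph{matching} $\tau$ of $D$ is a set of disjoint pairs $(x,y)$,
one point of each type. It may leave points uncovered, and we write
$\tau(x)=\varnothing$ for an uncovered $x$. For finite $D$ and weights
$m:D\to[0,\infty)$, define a probability measure on matchings by
\[
\mu_{D,m}(\tau)\propto w(\tau)\prod_{v\in D\text{ uncovered}}m(v),
\qquad w(\tau)=\prod_{(x,y)\in\tau}q(y-x).
\]
In particular, $\mu_{D,0}$ is supported on perfect matchings.

\paragraph{Exact matching model.}
Draw $n$ independent latent pairs. We observe their first coordinates
$X=(X_i)$ and second coordinates $Y=(Y_j)$, each in uniformly random order. The
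posterior law of the true matching $\pi^*$ is $\mu_{D,0}$, where $D$ is the data
dilated by $n^{1/d}$.

\paragraph{Partial matching model.}
Fix $p\in(0,1)$ and draw $N\sim\mathrm{Poisson}((1-p)^{-2}\cZ_n^{-1})$ latent
pairs. Each of the $2N$ points is observed independently with probability $p$,
and $\pi^*$ consists of the pairs with both points observed. By
\cite[Proposition 2.2]{FWY}, the posterior is $\mu_{D,m}$, where the observation
at $v\in[0,1]^d$ has weight $p_n(v)/\sqrt{\Lambda(v)}$.

In either model, $N_X$ is the number of observed $X$-points and $P_i$ is the
posterior law of $\pi^*(i)$, the partner of $X_i$.

\paragraph{Poisson limit.}
Write $B_r=[-r,r)^d$. The view from a typical point is the following.

\begin{definition}\label{def:limit}
Draw $x\sim\Lambda$ and put $\lambda=\Lambda(x)$. Let $\theta=1$ for exact
matching and $\theta=(1-p)^{-2}$ for partial matching. Take a Poisson process of
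pairs $(u,v)$ with intensity $\theta\lambda q(v-u)\,\ud u\,\ud v$, and add an
independent pair $(0,\eps)$ with $\eps\sim q$. For partial matching, keep each
point other than $0$ independently with probability $p$. Let $\sX,\sY$ be the
resulting point sets and $\pi^*$ the set of surviving pairs. Let $\sQ$ be the
conditional law of $\pi^*(0)$ given $(\lambda,\sX,\sY)$.
\end{definition}

Following \cite{FWY}, a \emph{matching cost} is a bounded function $f(P,j)$ of a
probability vector $P$ on a countable set of labels and a label $j$. It must be
invariant under relabeling, and uniformly continuous in $P$ for the total
variation distance. An example is $f(P,j)=P(j)$.

Algorithm~\ref{alg} covers both models. Applied to $(\sX,\sY)\cap B_M$ with the
$\lambda$ of Definition~\ref{def:limit}, it gives a law for the partner of $0$,
which we denote by $Q_M$.

\begin{algorithm}[t]
\DontPrintSemicolon
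\caption{Local posterior approximation with integer radius $M$}\label{alg}
\For{$i\gets1$ \KwTo $N_X$}{
Map the data by $v\mapsto n^{1/d}(v-X_i)$, and let $D_i$ be the points that
land in $B_M$.\;
Set $m(v)=\sqrt{\Lambda(X_i)}$ for partial matching, and
$m(v)=\sqrt{\Lambda(X_i)}\int_{B_M^c}q(z-v)\,\ud z$ for exact matching.\;
Let $\widehat P_i$ be the law of $\tau(0)$ under $\mu_{D_i,m}$, read as a law on
the $Y$-labels and $\varnothing$.\;
}
\Return $\widehat P_1,\ldots,\widehat P_{N_X}$
\end{algorithm}

\subsection{Results for partial matching}

\subsubsection{Local computation of posterior marginals}

\begin{theorem}\label{thm:partial}
In the partial matching model with any $d\ge1$, there are $C,c>0$ with the
following property. For each $M\ge1$ there is $c'>0$ such that, for all large
$n$, with probability at least $1-e^{-c'n}$,
\[
\frac1{N_X}\sum_{i=1}^{N_X}\TV(P_i,\widehat P_i)\le Ce^{-c\sqrt M}.
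\]
\end{theorem}

\subsubsection{Asymptotics of the posterior law}

\begin{theorem}\label{thm:partiallimit}
In the partial matching model with any $d\ge1$, we have
$\E\TV(Q_M,\sQ)\to0$ as $M\to\infty$. For every matching cost $f$, almost surely
\[
\lim_{n\to\infty}\frac1{N_X}\sum_{i=1}^{N_X}f(P_i,\pi^*(i))
=\E f(\sQ,\pi^*(0)).
\]
\end{theorem}

\subsection{Results for exact matching}

\subsubsection{Local computation of posterior marginals}

\begin{theorem}\label{thm:exact}
In the exact matching model with any $d\ge1$, there are numbers $\delta(M)\to0$,
depending only on $d,\Lambda,V$, with the following property. For each $M\ge1$
there is $c'>0$ such that, for all large $n$, with probability at least
$1-e^{-c'n}$,
\[
\frac1n\sum_{i=1}^n\TV(P_i,\widehat P_i)\le\delta(M).
\]
For $d=1$ one may take $\delta(M)=CM^{-1/8}$.
\end{theorem}

Any mass that $\widehat P_i$ puts on $\varnothing$ counts as error here. By
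Lemma~\ref{lem:lln}, the fraction of windows with more than $K$ points is small
when $K$ is a large constant. Skipping these windows gives any fixed accuracy
with a bounded computation per point.

\subsubsection{Asymptotics of the posterior law}

\begin{theorem}\label{thm:exactlimit}
In the exact matching model with any $d\ge1$, we have $\E\TV(Q_M,\sQ)\to0$ as
$M\to\infty$. For every matching cost $f$, almost surely
\[
\lim_{n\to\infty}\frac1n\sum_{i=1}^nf(P_i,\pi^*(i))=\E f(\sQ,\pi^*(0)).
\]
\end{theorem}

Both theorems rest on a statement about the stationary model. Fix $\lambda>0$.
Let $\pi$ be a Poisson process of pairs with intensity
$\lambda q(y-x)\,\ud x\,\ud y$, and let $D=(\sX,\sY)$ be its two projections.
For a cube $B$, put
\[
\pi_B=\pi\cap(B\times B),\qquad \cW_B=\sigma(D,\pi\setminus\pi_B),\qquad
\cW=\bigcap_{r\ge1}\cW_{B_r}.
\]
Thus $\cW$ contains the data together with the true matching at infinity.

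\begin{theorem}\label{thm:tail}
For every $d\ge1$ and every $\lambda>0$, almost surely
\[
\P(F\subset\pi\mid\cW)=\P(F\subset\pi\mid D)
\qquad\text{for all finite }F\subset\sX\times\sY.
\]
\end{theorem}

Here points are identified by their rank in $\ell^\infty$ distance from the
origin, so that $\{F\subset\pi\}$ is an ordinary event.

\section{Proof overview for Theorems \ref{thm:exact} and \ref{thm:exactlimit}}

The true posterior lies between two local ones. The \emph{free} posterior sees
only the points in a window. The \emph{wired} posterior is also told which of
them are matched outside. If these two are close, convexity shows that the true
posterior is close to both (Appendix~\ref{app:reduction}). It therefore suffices
to prove Theorem~\ref{thm:tail}. Suppose that it fails, and let $L_r$ be the
factor by which knowledge of $\cW$ raises the probability of the true partners
of the $X$-points in $B_r$.

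\paragraph{A lower bound on information.}
Revealing a true pair has the same effect as deleting it from the data. Deleting
$O(r^{d/2})$ random pairs from $B_r$ is within the Poisson fluctuations. Each
such pair therefore contributes about as much to $\log L_r$ as the first one,
and $\log L_r\gg r^{d/2}$. The boundary of a cube has entropy $O(r^{d-1})$, so
this is a contradiction when $d\le2$.

\paragraph{Alternating paths.}
For $d\ge3$ we superimpose two independent posterior samples. Failure of the
theorem produces an infinite alternating path along which a bounded score has
positive drift. Exchanging the two samples along a path reverses this drift.
Reconnecting two nearby strands can then create a point where the drift changes
across many scales, and such points are rare in every stationary sequence. This
shows that there is only one infinite path. It also shows that all its visits to
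$B_r$ occur within $\exp(r^{5/4})$ steps.

\paragraph{An upper bound on information.}
Exchange the samples along that one stretch and along the finite cycles meeting
$B_r$. The first sample now agrees with the second on $B_r$, at the price of two
uncovered points. Because the model is correctly specified, the mean relative
weight of all matchings with two uncovered points can be computed exactly. This
gives $\log L_r\le r^{3/2}$ with probability bounded away from zero,
contradicting the lower bound.

\appendix

\section{Reduction to the Poisson model}\label{app:reduction}

Constants $C,c>0$ may change from line to line. We use the Mecke formula
\cite[Chapter 4]{LP}: for a Poisson process $\pi$ with intensity $\nu$ and
$\phi\ge0$,
$\E\sum_{e\in\pi}\phi(e,\pi)=\int\E\phi(e,\pi\cup\{e\})\,\nu(\ud e)$.

Fix $M$. The \emph{window} $\zeta$ of the limit model records three things: the
configuration $D_0$ of points in $B_M$, the true pairs inside $B_M$, and the set
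$S\subset D_0$ of points whose partner under $\pi^*$ lies outside $B_M$. Define
$\zeta_i$ in the same way from the rescaled data around $X_i$.

Condition on $\lambda$, on all the points, and on $S$. The true matching of
$D_0\setminus S$ then has law $\mu_{D_0\setminus S,m}$, with $m\equiv0$ for exact
matching and $m\equiv\sqrt\lambda$ for partial matching. Indeed, the pairs inside
the window form a Poisson process independent of the other pairs. In the partial
model their intensity is $\lambda q\,p^2/(1-p)^2$, while points of either type
with no observed partner have intensity $\lambda p/(1-p)$. So a pair has weight
$q/\lambda$ relative to two uncovered points.

If $0\notin S$, let $Q_M^{\mathrm w}$ be the law of the partner of $0$ under this
wired measure. Put
\[
g(x,\zeta)=\begin{cases}1&\text{if }0\in S,\\
\TV(Q_M,Q_M^{\mathrm w})&\text{otherwise,}\end{cases}
\qquad\qquad \err(M)=\E g(x,\zeta).
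\]

\begin{lemma}\label{lem:lln}
Let $\phi_n(x,\zeta)\in[0,1]$ be measurable and converge pointwise to
$\phi(x,\zeta)$ for $x\in(0,1)^d$. For each $\eta>0$ there is $c>0$ such that,
for all large $n$,
\[
\P\bigg(\Big|\frac1{N_X}\sum_i\phi_n(X_i,\zeta_i)-\E\phi(x,\zeta)\Big|>\eta\bigg)
\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
First let the number of latent pairs be $N_0=\lfloor\theta n\rfloor$. Condition
on the $X$-point of the first pair being observed at $x\in(0,1)^d$. The density
of its rescaled displacement tends to $q$. The other rescaled pairs form a
binomial process with intensity
\[
(N_0-1)\,n^{-2}\,p_n(x+n^{-1/d}u,\,x+n^{-1/d}v)\longrightarrow
\theta\Lambda(x)q(v-u).
\]
This intensity is at most $Cq(v-u)$, so the convergence holds in $L^1$ on
$\{u\in B_M\text{ or }v\in B_M\}$. By Poisson approximation of the binomial, the
window converges in total variation to that of Definition~\ref{def:limit}. Hence
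the mean of a summand converges to $\E\phi$.

Let $\chi_K(\zeta)$ indicate that the window has at most $K$ $X$-points, and set
$T=\sum_i(\phi_n\chi_K)(X_i,\zeta_i)$. Adding or removing a latent pair affects
only the summands whose windows contain one of its points. The centers of these
windows lie in a bounded number of cubes of side $Mn^{-1/d}/2$. Each such cube
contains at most $K$ centers with $\chi_K=1$. Thus $T$ changes by at most $CK$.
By the bounded differences inequality, $T/n$ is within any fixed distance of its
mean with probability $1-e^{-cn}$. For partial matching, replacing $N_0$ by $N$
changes $T$ by at most $CK|N-N_0|$. Both $N/n$ and $N_X/n$ concentrate at an
exponential rate. The claim follows for $\phi_n\chi_K$. Applying it also to
$\chi_K$ itself, with $K$ large, removes the truncation.
\end{proof}

\begin{proposition}\label{prop:reduction}
In either model, $\E\TV(Q_M,\sQ)\le\err(M)$. For each $M$ and $\eta>0$ there is
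$c>0$ such that, for all large $n$, with probability at least $1-e^{-cn}$,
\[
\frac1{N_X}\sum_i\TV(P_i,\widehat P_i)\le\err(M)+\eta.
\]
If $\err(M)\to0$, then $N_X^{-1}\sum_if(P_i,\pi^*(i))\to\E f(\sQ,\pi^*(0))$
almost surely, for every matching cost $f$.
\end{proposition}

\begin{proof}
The law $\sQ$ is an average, over $S$, of the law of $\pi^*(0)$ given the data
and $S$. The vector $Q_M$ does not depend on $S$. Convexity of total variation
gives
\begin{equation}\label{eq:convex}
\TV(\sQ,Q_M)\le\E[g\mid\lambda,\sX,\sY].
\end{equation}
For finite $n$, define $g_n$ in the same way as $g$, but use the posterior
weights $p_n/\sqrt\Lambda$ in the wired measure of the partial model. Then
$g_n\to g$ pointwise, and the same convexity gives
\[
\frac1{N_X}\sum_i\TV(P_i,\widehat P_i)\le\E[T\mid X,Y],\qquad
T=\frac1{N_X}\sum_ig_n(X_i,\zeta_i).
\]
The right side is at most $\err(M)+\eta/2+\P(T>\err(M)+\eta/2\mid X,Y)$.
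Lemma~\ref{lem:lln} and Markov's inequality prove the second claim.

By invariance under relabeling, $f(\widehat P_i,\pi^*(i))$ is a function of
$(X_i,\zeta_i)$. By Lemma~\ref{lem:lln} and Borel--Cantelli, its average
converges almost surely to $\E f(Q_M,\pi^*(0))$. For each $\eta>0$ we have
$|f(P,j)-f(P',j)|\le\eta+C_\eta\TV(P,P')$. Apply the first two claims, let
$M\to\infty$, and then let $\eta\to0$.
\end{proof}

\section{Proofs for exact matching}

\subsection{Proof of Theorem \ref{thm:tail}}

\subsubsection{Free and wired posteriors}

For a cube $B$, let $S_B$ be the set of points in $B$ whose partner is outside
$B$. Put $m_B(v)=\sqrt\lambda\int_{B^c}q(z-v)\,\ud z$ and
\[
\mf_B=\mu_{D\cap B,\,m_B},\qquad \mw_B=\mu_{(D\cap B)\setminus S_B,\,0}.
\]
The pairs of $\pi_B$, the $X$-points of $S_B$ and the $Y$-points of $S_B$ are
independent Poisson processes with intensities $\lambda q$, $\sqrt\lambda\,m_B$
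and $\sqrt\lambda\,m_B$. Their joint density is proportional to
$\lambda^{|D\cap B|/2}w(\pi_B)\prod_{v\in S_B}m_B(v)$. Therefore
\begin{equation}\label{eq:laws}
\pi_B\text{ has law }\mf_B\text{ given }D\cap B,\text{ and law }\mw_B
\text{ given }\cW_B.
\end{equation}
Moreover, $\mw_B$ is $\mf_B$ conditioned on the uncovered set being $S_B$. We
write $\mf_B(S_B)$ for the probability of that event.

Radii are integers from now on. For finite $F\subset\sX\times\sY$, define
\[
\mu_D(F)=\limsup_{r\to\infty}\mf_{B_r}(F\subset\tau),\qquad
\mu_\pi(F)=\limsup_{r\to\infty}\mw_{B_r}(F\subset\tau).
\]
By forward and backward martingale convergence, these are almost surely limits,
equal to $\P(F\subset\pi\mid D)$ and $\P(F\subset\pi\mid\cW)$. Any other
increasing sequence of cubes exhausting $\R^d$ gives the same limits, so both
are almost surely covariant under integer shifts. Rematching finitely many pairs
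of $\pi$ does not change $\mu_\pi$. We write $\mu_D(x,y)$ and $\mu_\pi(x,y)$ when
$F=\{(x,y)\}$.

In a cube, conditioning on a pair is the same as deleting its two points. Passing
to the limit gives, almost surely, for all finite $F\subset\pi$ and all $F'$
sharing no point with $F$,
\begin{equation}\label{eq:chain}
\mu_\pi(F\cup F')=\mu_\pi(F)\,\mu_{\pi\setminus F}(F'),\qquad
\mu_D(F\cup F')=\mu_D(F)\,\mu_{D\setminus F}(F').
\end{equation}

Let $\E^*\phi=\lambda^{-1}\E\sum_{x\in\sX\cap[0,1)^d}\phi(x)$ denote the average
over a typical point, and $\P^*$ the corresponding probability. For probability
vectors put $h(P,P')=1-\sum_j\sqrt{P(j)P'(j)}$, and set
\[
\kappa=\E^*h\big(\mu_D(x,\cdot),\mu_\pi(x,\cdot)\big).
\]

It suffices to show that $\kappa=0$. In that case the theorem holds for single
pairs. By the Mecke formula, it then holds for single pairs in $\pi\setminus F$,
simultaneously for all finite $F\subset\pi$. By \eqref{eq:chain},
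$\mu_\pi(F)=\mu_D(F)$ for all finite $F\subset\pi$. Conditioning on $\cW$ extends
this to every $F$ with $\mu_\pi(F)>0$. Both sides sum to one over the matchings
$F$ with a given set of $X$-points, so they agree for every $F$.

\begin{lemma}\label{lem:entropy}
For $B=B_r$, each of $\E|S_B|$, $\E[-\log\mf_B(S_B)]$ and
$\E[-\log\P(S_B\mid D)]$ is at most $Cr^{d-1}$. Here $\P(S_B\mid D)$ is the
conditional probability of the realized set.
\end{lemma}

\begin{proof}
Let $t_v=\operatorname{dist}(v,B^c)$. The set $S_B$ has intensity at most
$Ce^{-ct_v}$, which gives the first bound. The other two quantities are
conditional entropies. Each is at most the cross-entropy against the law that
includes the points $v\in D\cap B$ independently with odds $e^{-t_v}$. This
cross-entropy is
\[
\E\sum_{v\in S_B}t_v+\E\sum_{v\in D\cap B}\log(1+e^{-t_v})\le Cr^{d-1}.\qedhere
\]
\end{proof}

\subsubsection{A lower bound on information}

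Define
\[
\xi_r=\pi\cap(B_r\times\R^d),\qquad N_r=|\xi_r|,\qquad
L_r=L_r(\pi)=\frac{\mu_\pi(\xi_r)}{\mu_D(\xi_r)}.
\]
Let $\bar h(\pi)$ be the average of $h(\mu_D(x,\cdot),\mu_\pi(x,\cdot))$ over
$x\in\sX\cap B_r$, or zero if there is no such point. List the pairs of $\xi_r$
in uniformly random order as $e_1,e_2,\ldots$, and let $\pi^j$ be $\pi$ with the
first $\min(j,N_r)$ of them deleted. We claim that
\begin{equation}\label{eq:super}
\E\bigg[L_r^{-1/2}\exp\Big(\sum_{j<N_r}\bar h(\pi^j)\Big)\bigg]\le1.
\end{equation}
Let $D^j$ be the data of $\pi^j$. By \eqref{eq:chain}, $L_r$ is the product of
the ratios $R_j=\mu_{\pi^j}(e_{j+1})/\mu_{D^j}(e_{j+1})$. Given $\cW$ and
$e_1,\ldots,e_j$, the $X$-point $x$ of $e_{j+1}$ is uniform among those remaining
in $B_r$, and its partner has law $\mu_{\pi^j}(x,\cdot)$. So $R_j^{-1/2}$ has
conditional mean $1-\bar h(\pi^j)\le e^{-\bar h(\pi^j)}$. The partial products
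therefore form a nonnegative supermartingale, which proves \eqref{eq:super}.

\begin{lemma}\label{lem:lower}
If $\kappa>0$, then $\P(\log L_r\ge tr^{d/2})\to1$ as $r\to\infty$, for every
$t>0$.
\end{lemma}

\begin{proof}
Let $k=\lceil4tr^{d/2}/\kappa\rceil$ and $\nu=\E N_r=\lambda(2r)^d$, so that
$k=O(\sqrt\nu)$. Given $N_r$, the pairs of $\xi_r$ are i.i.d. On $\{N_r\ge j\}$,
the law of $\pi^j$ therefore has density
\[
\frac{\P(N_r=l+j)}{\P(N_r=l)}\le(\nu/l)^j
\]
with respect to the law of $\pi$, at configurations with $l$ $X$-points in $B_r$.
Fix $A>0$. For $j\le k$ and $l\ge\nu-A\sqrt\nu-k$, this density is bounded by a
constant $C_A$ for large $r$. Chebyshev's inequality gives
\[
\max_{j\le k}\P\big(\bar h(\pi^j)<\kappa/2\big)\le A^{-2}
+C_A\,\P\big(\bar h(\pi)<\kappa/2\big).
\]
By the ergodic theorem, $\bar h(\pi)\to\kappa$ in probability. Since $A$ is
arbitrary, the left side tends to zero. With probability tending to one, at least
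half of the $j<k$ then have $\bar h(\pi^j)\ge\kappa/2$, so the sum in
\eqref{eq:super} is at least $\kappa k/4$. By Markov's inequality, the variable
inside the expectation in \eqref{eq:super} is at most $e^{\kappa k/8}$ with
probability tending to one. Together these give $\log L_r\ge\kappa k/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail} for $d\le2$]
Let $B=B_{2r}$. With probability tending to one, $\xi_r\subset\pi_B$. On this
event,
\[
\mu_D(\xi_r)\ge\P(S_B\mid D)\,\mw_B(\xi_r\subset\tau).
\]
Given $\cW_B$, the variable
$\1\{\xi_r\subset\pi_B\}\,\mu_\pi(\xi_r)/\mw_B(\xi_r\subset\tau)$ has mean at most
$\sum_\xi\mu_\pi(\xi)\le1$, where $\xi$ ranges over the possible values of
$\xi_r$. By Lemma~\ref{lem:entropy} and Markov's inequality,
$\log L_r\le Cr^{d-1}$ with probability at least $1/2$ for large $r$. Since
$d-1\le d/2$, Lemma~\ref{lem:lower} forces $\kappa=0$.
\end{proof}

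For the rest of this proof, assume that $d\ge3$ and, for a contradiction, that
$\kappa>0$.

\subsubsection{Alternating paths and their drift}

Let $\pi_1,\pi_2$ be conditionally independent copies of $\pi$ given $D$. Each
has the law of $\pi$, and the pair is stationary. Define a permutation of $\sX$
and a score by
\[
\sigma=\pi_2^{-1}\circ\pi_1,\qquad a=\mu_{\pi_1},\qquad
b(x)=a(x,\pi_1(x))-a(x,\pi_2(x))\in[-1,1].
\]
The orbits of $\sigma$ correspond to the components of $\pi_1\cup\pi_2$. We use
two operations, during which $a$ is held fixed.
\begin{itemize}
\item A \emph{flip} exchanges $\pi_1$ and $\pi_2$ on one component. On that
component it replaces $\sigma$ by $\sigma^{-1}$ and $b$ by $-b$.
\item The \emph{switch} $T^i_{u,z}$ exchanges the $\pi_i$-partners of
$u,z\in\sX$. It exchanges the $\sigma$-successors of $u$ and $z$ if $i=1$, and
their predecessors if $i=2$. It changes $b$ only at $u$ and $z$.
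\end{itemize}

Let $\cW_B^{12}$ be generated by the fields $\cW_B$ of the two samples. Given
$\cW_B^{12}$, the function $a$ is fixed, and $\pi_{1,B},\pi_{2,B}$ are independent
with their wired laws. This has the following consequence. Suppose that a
measurable map $T$ is injective on an event $E$, preserves $D$, and changes
finitely many pairs. Suppose also that it multiplies the product of the weights
of these pairs by at least $\gamma$. Then
\begin{equation}\label{eq:gibbs}
\P(E\mid D)\le\gamma^{-1}\,\P(T(E)\mid D).
\end{equation}
To see this, restrict to the part of $E$ where all changes occur in $B_R$,
condition on $\cW_{B_R}^{12}$, and let $R\to\infty$.

For $j\ge0$, define the forward and backward averages
\[
A_j^\pm(x)=2^{-j}\sum_{t=1}^{2^j}b(\sigma^{\pm t}x).
\]
Since $\sigma$ is a bijection commuting with shifts, the sequence
$(b(\sigma^tx))_{t\in\Z}$ is stationary under $\P^*$. This is the mass transport
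principle: split $\E^*\phi(\sigma x)$ according to the unit cube containing
$\sigma x$, and shift that cube back to $[0,1)^d$. By Birkhoff's theorem,
$A_j^+(x)$ and $A_j^-(x)$ converge to a common limit $\beta(x)$. It is constant
on each orbit, and we call it the \emph{drift}.

\begin{lemma}\label{lem:drift}
For some $\alpha\in(0,1)$, the event $\cH$ that there is an infinite orbit with
drift greater than $2\alpha$ has positive probability.
\end{lemma}

\begin{proof}
Given $D$ and $a$, the point $\pi_1(x)$ has law $a(x,\cdot)$ and $\pi_2(x)$ has
law $\mu_D(x,\cdot)$. Also $\E[a\mid D]=\mu_D$. Thus
\[
\E^*b(x)=\E^*\sum_y\big(a(x,y)-\mu_D(x,y)\big)^2>0.
\]
Given $\cW_B^{12}$, flipping the component of $x$ when it is contained in $B$ is
a measure-preserving involution that changes the sign of $b(x)$. Letting $B$ grow
shows that finite orbits contribute zero to $\E^*b$. Hence
$\E^*[\beta(x);\,x\text{ has an infinite orbit}]>0$.
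\end{proof}

Fix this $\alpha$. Call $x$ a \emph{$k$-kink} if $|A_j^+(x)-A_j^-(x)|\ge\alpha$
for at least $k$ values of $j$. The next lemma is a variant of the fluctuation
bounds for ergodic averages in \cite{KW}. We prove it with a dyadic square
function, in the manner of \cite{CWW}.

\begin{lemma}\label{lem:kink}
For any stationary sequence $(b_t)_{t\in\Z}$ in $[-1,1]$, the probability that
$0$ is a $k$-kink is at most $Ce^{-ck}$, where $C,c$ depend only on $\alpha$.
\end{lemma}

\begin{proof}
First take a deterministic block of length $2^l$ and a uniform position in it.
Let $f_j$ be the average over the dyadic subblock of length $2^j$ containing that
position. Given the subblock of length $2^{j+1}$, we have
$f_j=f_{j+1}\pm\Delta_j$ with a fair sign. Here $2\Delta_j$ is the absolute
difference between the averages over its two halves. The conditional mean of
$2-f_j^2$ is
\[
2-f_{j+1}^2-\Delta_j^2\le(2-f_{j+1}^2)\,e^{-\Delta_j^2/2}.
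\]
Iterating gives $\E\exp(\frac12\sum_{j<l}\Delta_j^2)\le2$. By stationarity, this
also holds for the position $0$ in the block $[-U,2^l-U)$ of our sequence, where
$U$ is an independent uniform element of $\{0,\ldots,2^l-1\}$.

The subblock of length $2^{j+1}$ containing $0$ is then $[v-2^j,v+2^j)$, with $v$
uniform on $\{1-2^j,\ldots,2^j\}$. If $1\le v\le\alpha2^j/8$, the averages over
its halves are within $\alpha/4$ of $A_j^-$ and $A_j^+$ respectively. This has
probability at least $\alpha/32$ when $2^j\ge8/\alpha$. Let $N'$ count the $j<l$
with $2^j\ge8/\alpha$ and $|A_j^+-A_j^-|\ge\alpha$. Averaging over $U$ alone
gives $\E_U\frac12\sum_j\Delta_j^2\ge\alpha^3N'/1024$. By Jensen's inequality,
$\E e^{\alpha^3N'/1024}\le2$. Let $l\to\infty$ and apply Markov's inequality.
\end{proof}

\subsubsection{Uniqueness of the infinite path}

\begin{lemma}\label{lem:unique}
Almost surely on $\cH$, there is exactly one infinite orbit.
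\end{lemma}

\begin{proof}
Suppose not. Tile $\R^d$ by translates of $B_s$. In each tile, \emph{designate}
the pair $(u,z)$ formed by the $i$th and $i'$th $X$-points in lexicographic order,
if these exist. By countability we can choose $s$, $i\ne i'$ and $j_0$ so that,
with some probability $\eta>0$, the designated pair of $B_s$ has these
properties: $u$ and $z$ lie on different infinite orbits, their four partners lie
in the tile, and $A_j^\pm(u)\ge\alpha$ for all $j>j_0$.

Let $J$ be a large integer, fixed below, and put $\ell=2^{j_0+J}$. Let $B=B_R$ be
a union of $K$ tiles. We will let $K\to\infty$.

For any two matchings $\tau_1,\tau_2$ of $D\cap B$, define
$\sigma=\tau_2^{-1}\circ\tau_1$ where possible. Define $b$ as before, with
$a(x,\varnothing)=0$. The \emph{track} of $x$ is $(\sigma^tx)_{|t|\le\ell}$. A
designated pair is \emph{eligible} if its two tracks are defined and contain
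$4\ell+2$ distinct points, and its four partners lie in its tile. An eligible
pair is
\begin{itemize}
\item a \emph{contact} if $u,z$ lie in different components of
$\tau_1\cup\tau_2$ and $A_j^\pm(u)\ge\alpha$ for all $j\in(j_0,j_0+J]$;
\item \emph{active} if $|A_j^-(u)-A_j^+(z)|\ge\alpha$ for at least $J/2$ values
$j\in(j_0,j_0+J]$.
\end{itemize}
By stationarity, $(\pi_{1,B},\pi_{2,B})$ has on average at least $(\eta-o(1))K$
contacts. It never has more than $K$. Hence
\begin{equation}\label{eq:contacts}
\liminf_{K\to\infty}\P\big((\pi_{1,B},\pi_{2,B})\text{ has at least }\eta K/2
\text{ contacts}\big)\ge\eta/2.
\end{equation}
We contradict this in three steps. In the first two, fix any function $a$ with
values in $[0,1]$ and any $D$ with $|\sX\cap B|\le2\lambda(2s)^dK$. Write
$\mu^2=\mf_B\otimes\mf_B$.

\emph{Step 1: many active pairs are unlikely under $\mu^2$.}
Let $E$ be the set of $(\tau_1,\tau_2)$ with at least $\eta K/8$ active pairs. A
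point lies on the tracks of at most $2\ell+1$ designated pairs. So the tracks of
one pair meet those of at most $2(2\ell+1)^2$ pairs. Put
$k=\lfloor\eta K/(32(2\ell+1)^2)\rfloor$. Each element of $E$ has at least
$(\eta K/16)^k$ ordered $k$-tuples of active pairs with disjoint tracks.

Apply $T^1_{u,z}$ to every pair of such a tuple. This multiplies the
$\mu^2$-weight by at least $\gamma^k$, where $\gamma>0$ depends on $s$ but not on
$J$. Each chosen $u$ keeps its past and receives the future of $z$. It thus
becomes a $J/2$-kink, as witnessed by its track.

Any $(\tau_1,\tau_2)$ has at most $Ce^{-cJ}K$ such kinks. To see this, extend
$\sigma$ to a permutation of $\sX\cap B$ and apply Lemma~\ref{lem:kink} from a
uniform starting point. The image and the tuple of chosen points $u$ determine
the original matchings. Therefore
\[
\mu^2(E)\,(\gamma\eta K/16)^k\le(Ce^{-cJ}K)^k.
\]
Now fix $J$ so large that this gives $\mu^2(E)\le2^{-k}$.

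\emph{Step 2: many contacts are unlikely under $\mu^2$.}
Flip each component of $\tau_1\cup\tau_2$ independently with probability $1/2$.
This preserves $\mu^2$ and eligibility. Consider a contact, and condition on the
choice made for the component of $z$. Depending on the choice for $u$, the
averages $A_j^-(u)$, $j\in(j_0,j_0+J]$, are either all at least $\alpha$ or all at
most $-\alpha$. At each $j$, one of these two values differs from $A_j^+(z)$ by at
least $\alpha$. So the pair becomes active with probability at least $1/2$. It
follows that at least a quarter of the contacts become active with probability at
least $1/3$. Hence
\[
\mu^2(\text{at least }\eta K/2\text{ contacts})\le3\mu^2(E)\le3\cdot2^{-k}.
\]

\emph{Step 3: return to the two samples.}
Given $\cW_B^{12}$, the law of $(\pi_{1,B},\pi_{2,B})$ is $\mu^2$ conditioned on
the two uncovered sets $S_B^1,S_B^2$. When the bound on $|\sX\cap B|$ holds, the
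conditional probability of the event in \eqref{eq:contacts} is thus at most
\[
\frac{3\cdot2^{-k}}{\mf_B(S_B^1)\,\mf_B(S_B^2)}.
\]
Since $k$ is of order $R^d$, Lemma~\ref{lem:entropy} shows that this tends to zero
in probability. The bound on $|\sX\cap B|$ holds with probability tending to one.
This contradicts \eqref{eq:contacts}.
\end{proof}

\subsubsection{Covering a cube by one stretch of the path}

Put $\ell_r=\lceil\exp(r^{5/4})\rceil$ and $\rho=\ell_r^2$. Let $\cC_r$ be the
event that some infinite orbit contains consecutive points $x_0,x_1,\ldots,x_l$,
with $l\ge1$ and $x_{t+1}=\sigma x_t$, such that:
\begin{itemize}
\item all the points $x_t$ and $\pi_1(x_t)$ lie in $B_\rho$;
\item every point of $\sX\cap B_r$ is one of $x_1,\ldots,x_l$ or lies on a finite
orbit.
\end{itemize}

\begin{lemma}\label{lem:cover}
We have $\liminf_{r\to\infty}\P(\cC_r)\ge\P(\cH)$.
\end{lemma}

\begin{proof}
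Let $s=(\log r)^2$. A \emph{chain} is a sequence of distinct points of
$\sX\cap B_r$ with consecutive distances at most $s$. With probability tending to
one, the following hold:
\begin{enumerate}
\item[(a)] $|\sX\cap B_r|\le r^{d+1}$;
\item[(b)] any two points of $\sX\cap B_r$ are joined by a chain of at most $r$
steps;
\item[(c)] every point of $\sX\cap B_r$ is within distance $s$ of both its
partners.
\end{enumerate}
For (b), divide $B_r$ into cubes whose side is a small constant times $s$; with
probability tending to one, each contains an $X$-point. Statement (c) follows from
the exponential tail of $q$.

By Assumption~\ref{ass}, there is $C_1\ge1$ such that
$(\inf_{|v|\le3s}q(v)/\|q\|_\infty)^4\ge\exp(-(\log r)^{C_1})$ for large $r$. Put
$J=\lceil(\log r)^{C_1+1}\rceil$. For an integer $0\le j_0\le r^2$, call a chain
$z_0,\ldots,z_k$ \emph{bad at $j_0$} if (c) holds and:
\begin{itemize}
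\item $z_0$ and $z_k$ lie on the same infinite orbit, more than
$\ell=2^{j_0+kJ}$ steps apart;
\item $z_1,\ldots,z_{k-1}$ lie on finite orbits;
\item $A_j^\pm(z_0)\ge\alpha$ for all $j\in(j_0,j_0+kJ]$.
\end{itemize}
We first show that bad chains are unlikely, by turning one into a $kJ/2$-kink.

\emph{Step 1: absorb the finite orbits.}
For $i=k-1,\ldots,1$ in turn, check whether $z_i$ is still on a finite orbit. If
so, apply $T^1_{z_i,z_{i+1}}$ when $i$ is odd and $T^2_{z_i,z_{i+1}}$ when $i$ is
even. This splices the orbit of $z_i$ into the infinite orbit next to $z_{i+1}$.
By induction, $z_{i+1}$ is more than $\ell$ steps from $z_0$. So the points within
$\ell$ steps of $z_0$ and their scores do not change. At the end, $u=z_0$ and
$z=z_1$ satisfy $z=\sigma^tu$ with $|t|>\ell$. Because the two kinds of switch
alternate, each partner has been moved at most once. Thus every $z_i$ is within
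$2s$ of its partners.

\emph{Step 2: create a kink.}
The switch $T^1_{u,z}$ cuts off the stretch between $u$ and $z$ as a finite orbit.
This orbit contains $z$ if $t>0$ and $u$ if $t<0$. Consider two endings:
\begin{enumerate}
\item[(I)] apply $T^1_{u,z}$;
\item[(II)] apply $T^1_{u,z}$, flip the finite orbit just created, and apply
$T^1_{u,z}$ again.
\end{enumerate}
For $2^j\le\ell$, the new (backward, forward) averages are as follows, in terms of
the averages after Step 1:
\[
\begin{array}{c|l|l}
 &\text{after (I)}&\text{after (II)}\\ \hline
t>0&\text{at }u:\ \big(A_j^-(u),\,A_j^+(z)\big)
   &\text{at }z:\ \big(-A_j^+(u),\,A_j^+(z)\big)\\[2pt]
t<0&\text{at }z:\ \big(A_j^-(z),\,A_j^+(u)\big)
   &\text{at }z:\ \big(A_j^-(z),\,-A_j^-(u)\big)
\end{array}
\]
Take $j\in(j_0,j_0+kJ]$. In each row, one average of $z$ is compared with a number
at least $\alpha$ in (I), and with a number at most $-\alpha$ in (II). One of these
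two differences is at least $\alpha$ in absolute value. Hence one of the endings
makes $u$ or $z$ a $kJ/2$-kink, and we use that ending.

\emph{Step 3: bound the probability.}
Consider the pairs of $\pi_1$ and $\pi_2$ together, with multiplicity. Only the
$2(k+1)$ pairs at $z_0,\ldots,z_k$ have changed, and their new lengths are at most
$3s$. The weight is therefore multiplied by at least $\exp(-k(\log r)^{C_1})$.
There are at most $2^k$ possible lists of operations, and for each list the map is
injective. By \eqref{eq:gibbs}, for each chain and each $j_0$,
\[
\P(\text{the chain is bad at }j_0\mid D)\le2^ke^{k(\log r)^{C_1}}\,
\P(B_r\text{ contains a }kJ/2\text{-kink}\mid D).
\]
By Lemma~\ref{lem:kink}, the last probability has mean at most $Cr^de^{-ckJ}$. So
the probability that (a) holds and some chain is bad is at most
\[
\sum_{k\ge1}(r^2+1)\,r^{(d+1)(k+1)}\,2^ke^{k(\log r)^{C_1}}\,Cr^de^{-ckJ}
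\longrightarrow0.
\]

\emph{Step 4: cover $B_r$.}
On $\cH$, let $o$ be the point of the unique infinite orbit closest to the origin.
There is a finite $j_*$ such that $A_j^\pm(o)\ge2\alpha$ for all $j\ge j_*$. Take
$r$ large in terms of $o$ and $j_*$. Suppose that (a)--(c) hold and no chain is
bad. Put $j_1=\lceil\log_2(2/\alpha)\rceil$.

Let $x\in B_r$ lie on the infinite orbit, and follow a chain of at most $r$ steps
from $o$ to $x$. Suppose that a point of this chain is $u=\sigma^to$, with
$|t|\le2^i$ and $j_*\le i\le r^2-j_1$. Then for all $j>i+j_1$,
\[
A_j^\pm(u)\ge A_j^\pm(o)-2|t|2^{-j}\ge\alpha.
\]
Let $\sigma^{t'}o$ be the next point of the chain on the infinite orbit, $k$ steps
further along the chain. The subchain between the two is not bad at $i+j_1$, so
$|t'|\le2^{i+j_1+1+kJ}$. Starting from $i=j_*$, induction gives $x=\sigma^to$ with
\[
\log_2|t|\le j_*+r(j_1+1+J).
\]
For large $r$, this bound keeps $i$ below $r^2-j_1$ throughout, and it gives
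$|t|<\ell_r$.

Finally, apply Birkhoff's theorem to $|x-\pi_1(x)|+|x-\pi_2(x)|$. It shows that
almost surely $\sigma^to$ and $\pi_1(\sigma^to)$ are within $O(|t|+1)$ of $o$. For
large $r$, the stretch $(\sigma^to)_{|t|\le\ell_r}$ therefore witnesses $\cC_r$.
\end{proof}

\subsubsection{An upper bound on information}

\begin{lemma}\label{lem:upper}
We have $\P\big(\cC_r\cap\{\log L_r(\pi_2)>r^{3/2}\}\big)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $B=B_R$ with $R\ge\rho$. For $i=1,2$, let $D_i$ be the set of points covered by
$\pi_{i,B}$, and let $Z_i$ be the total weight $\sum w(\tau)$ of its perfect
matchings. Let $\cM_i$ be the set of matchings of $D_i$ that leave exactly two
points uncovered, both in $B_\rho$. Put $G_i=Z_i^{-1}\sum_{\tau\in\cM_i}w(\tau)$.

We first compute $\E G_i$. Write $Z(\mathbf x,\mathbf y)$ for the total weight of
the perfect matchings between two lists of $k$ points. When randomly ordered,
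$D_i$ has density $e^{-\nu}\lambda^kZ(\mathbf x,\mathbf y)/(k!)^2$ on
$B^k\times B^k$, where $\nu=\E|\pi_B|$. The factor $Z$ cancels the denominator of
$G_i$. There are $k^2$ choices for the uncovered points, so
\begin{equation}\label{eq:monomer}
\E G_i=\sum_{k\ge1}e^{-\nu}\frac{\lambda^k}{(k!)^2}\,k^2\,|B_\rho|^2
\int_{B^{k-1}\times B^{k-1}}Z(\mathbf x,\mathbf y)\,\ud\mathbf x\,\ud\mathbf y
=\lambda|B_\rho|^2.
\end{equation}

Let $E_R$ be the event in the lemma, intersected with the event that every finite
component meeting $\sX\cap B_r$ lies in $B$. On $E_R$, choose a stretch
$x_0,\ldots,x_l$ witnessing $\cC_r$ and put $y_t=\pi_1(x_t)$. Modify
$(\pi_{1,B},\pi_{2,B})$ as follows.
\begin{itemize}
\item Flip every finite component meeting $\sX\cap B_r$.
\item Move the pairs $(x_{t+1},y_t)$, $0\le t<l$, from the second matching to the
first.
\item Move the pairs $(x_t,y_t)$, $0<t<l$, from the first matching to the second.
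\item Delete $(x_0,y_0)$ and $(x_l,y_l)$ from the first matching.
\end{itemize}
The result is some $(\tau_1,\tau_2)\in\cM_1\times\cM_2$. The uncovered points are
$x_0,y_l$ for $\tau_1$, and $y_0,x_l$ for $\tau_2$. We have
\[
w(\pi_{1,B})\,w(\pi_{2,B})\le\|q\|_\infty^2\,w(\tau_1)\,w(\tau_2),
\qquad \xi_r(\tau_1)=\xi_r(\pi_2),
\]
where $\xi_r(\tau)=\tau\cap(B_r\times\R^d)$.

Given $\cW_B^{12}$, this map is injective. Indeed, following $\tau_1$ and $\tau_2$
alternately from $y_0$ until $x_l$ recovers the stretch. The flipped components are
those through the remaining points of $\sX\cap B_r$. Therefore
\[
\P(E_R\mid\cW_B^{12})\le\|q\|_\infty^2\,G_2\sum_{\tau\in\cM_1}\frac{w(\tau)}{Z_1}\,
\1\Big\{\mu_{\pi_2}(\xi_r(\tau))>e^{r^{3/2}}\mu_D(\xi_r(\tau))\Big\}.
\]
Put $\Gamma=\rho^{2d+1}$. Multiply by $\1\{G_1,G_2\le\Gamma\}$, bound $G_2$ by
$\Gamma$, and take the expectation given $\pi_1$. For each $F$ we have
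$\E[\mu_{\pi_2}(F)\mid\pi_1]=\mu_D(F)$. By Markov's inequality, each indicator in
the sum has conditional mean at most $e^{-r^{3/2}}$. Together with
\eqref{eq:monomer}, this gives
\[
\P(E_R)\le\|q\|_\infty^2\,\Gamma^2e^{-r^{3/2}}+2\lambda|B_\rho|^2/\Gamma.
\]
The bound does not depend on $R$, so we may let $R\to\infty$. It tends to zero with
$r$ because $\log\rho=O(r^{5/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail} for $d\ge3$]
Since $d/2\ge3/2$, Lemma~\ref{lem:lower} gives $\P(\log L_r(\pi_2)>r^{3/2})\to1$.
Lemma~\ref{lem:upper} then gives $\P(\cC_r)\to0$. This contradicts
Lemmas~\ref{lem:drift} and~\ref{lem:cover}. Hence $\kappa=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:exact} and \ref{thm:exactlimit}}

By Proposition~\ref{prop:reduction}, with $\delta(M)=\err(M)+1/M$, it remains to
show that $\err(M)\to0$, and that $\err(M)\le CM^{-1/8}$ when $d=1$.

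\paragraph{Convergence in every dimension.}
Fix $\lambda$, and consider the process $\pi\cup\{(x,x+\eps)\}$ rooted at $x$. By
Theorem~\ref{thm:tail} and the Mecke formula, for almost every $x$ the marginals at
$x$ of $\mf_{B_r}$ and $\mw_{B_r}$ have the same limit almost surely. Fix such an
$x$. Statement \eqref{eq:laws} holds for the rooted process in every cube
containing $x$, because adding the root changes the density only by a constant
factor. By martingale convergence, the two limits are the conditional laws of the
partner of $x$ given $D$ and given $\cW$. They are also the limits along the cubes
$x+B_M$.

Translating by $-x$ and using Scheff\'e's lemma, we get
$\TV(Q_M,Q_M^{\mathrm w})\to0$ almost surely. Also $0\notin S$ for all large $M$.
This holds for every $\lambda$, so dominated convergence gives $\err(M)\to0$.

\paragraph{The rate for $d=1$.}
The constants below are uniform over $\lambda\in[\min\Lambda,\max\Lambda]$. Let
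$B=B_r$. Define $\bar h_B$ like $\bar h$, using the marginals of $\mf_B$ and
$\mw_B$. A partner outside $B$ is recorded as $\varnothing$. Conditioning on this
outcome also amounts to deleting the point. The proof of \eqref{eq:super} therefore
applies with $\cW_B$ in place of $\cW$, and with $L_r$ replaced by
$\mw_B(\pi_B)/\mf_B(\pi_B)=1/\mf_B(S_B)$. Jensen's inequality and
Lemma~\ref{lem:entropy} give
\[
\sum_{j\ge0}\E\bar h_B(\pi^j)\le\tfrac12\,\E[-\log\mf_B(S_B)]\le C.
\]
The total variation distance between the laws of $\pi^j$ and $\pi$ is at most that
between $N_r-j$ and $N_r$, which is at most $Cj/\sqrt r$. Averaging over
$j<\lceil r^{1/4}\rceil$ gives $\E\bar h_B(\pi)\le Cr^{-1/4}$.

Let $g_B(x)$ be $1$ if $x\in S_B$, and otherwise the total variation distance
between the free and wired marginals at $x$. Since $\TV\le\sqrt{2h}$, the
Cauchy--Schwarz inequality gives
\[
\E\sum_{x\in\sX\cap B}g_B(x)\le\E|S_B|+\E\Big[N_r\sqrt{2\bar h_B}\Big]\le Cr^{7/8}.
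\]
By the Mecke formula, there is $x\in B$ such that $\E g_B(x)\le Cr^{-1/8}$ for the
process rooted at $x$.

For $M\ge2$, take $r=\lfloor M/2\rfloor$ and $B'=x+B_M\supset B$. Both
$\sigma(D\cap B')$ and $\cW_{B'}$ lie between $\sigma(D\cap B)$ and $\cW_B$. By the
convexity argument for \eqref{eq:convex}, the free and wired marginals at $x$ in
$B'$ are each within expected distance $\E g_B(x)$ of the free marginal in $B$.
Also $\P(x\in S_{B'})\le\E g_B(x)$. Hence $\E g_{B'}(x)\le3\,\E g_B(x)$.
Translating by $-x$ and averaging over $\lambda$ gives $\err(M)\le CM^{-1/8}$. \qed

\section{Proofs for partial matching}

By Proposition~\ref{prop:reduction}, Theorems~\ref{thm:partial}
and~\ref{thm:partiallimit} follow once we show that $\err(M)\le Ce^{-c\sqrt M}$.
Choose $c_0>0$ with $q(v)\le Ce^{-2c_0|v|}$.

\begin{lemma}\label{lem:partial}
Let $D_0$ be a finite configuration containing the $X$-point $0$. Let
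$S\subset D_0\setminus B_{M/2}$ and $m\equiv\sqrt\lambda$. Suppose that
$\sum_{u\in D_0}q(u-v)e^{c_0|u-v|}\le\Delta$ for all $v\in D_0$, where
$\Delta\ge\lambda$. Then the laws of $\tau(0)$ under $\mu_{D_0,m}$ and
$\mu_{D_0\setminus S,m}$ are within total variation distance
$2\exp(-c_0\lambda M/(2\Delta))$.
\end{lemma}

\begin{proof}
Draw $\tau_1$ and $\tau_2$ independently from the two measures. On the event that
the component of $0$ in $\tau_1\cup\tau_2$ avoids $S$, flipping this component is a
measure-preserving involution. It exchanges $\tau_1(0)$ and $\tau_2(0)$. The
distance is therefore at most the probability that the component meets $S$. In that
case, one of the two alternating walks from $0$ reaches $S$.

Reveal one of these walks step by step. Stop when it reaches $S$ or returns to $0$,
and kill it if the required partner does not exist. Suppose that it is at $v$ and
must next use $\tau_i$. Given the past, $\tau_i$ has a law of the same form on the
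points not covered by its revealed pairs. Let $\omega$ be the conditional
probability that $v$ is uncovered. Deleting the pair formed by $v$ and $u$ shows
that $u$ is the partner of $v$ with probability at most $\omega\,q(u-v)/\lambda$.

Put $t=\lambda/\Delta\le1$. By convexity, $e^{tc_0|u-v|}-1\le te^{c_0|u-v|}$. So the
next point $u$ satisfies
\[
\E\big[e^{tc_0|u-v|};\ v\text{ is covered}\,\big|\,\text{past}\big]
\le1-\omega+\omega t\Delta/\lambda=1.
\]
Thus $\exp(tc_0\cdot\text{distance traveled})$, set to zero when the walk is killed,
is a supermartingale. Reaching $S$ requires a distance of at least $M/2$, which has
probability at most $e^{-tc_0M/2}$. Add the bounds for the two walks.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:partial} and \ref{thm:partiallimit}]
In the limit model, $S$ meets $B_{M/2}$ with probability at most $CM^de^{-cM}$. With
probability at least $1-CM^de^{-c\sqrt M}$, every unit lattice cube in $B_M$
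contains at most $\sqrt M$ points. On the latter event we may take
$\Delta=C\sqrt M$. Lemma~\ref{lem:partial} now gives $\err(M)\le Ce^{-c\sqrt M}$,
after adjusting the constants.
\end{proof}

\end{document}
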